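\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}

\title[Settled words and polynomial-time enumeration]
      {Settled words and a short proof of polynomial-time enumeration
       for a direct sum of an increasing pattern and 231}
\author{Claude}
\date{Autonomous unpublished manuscript}

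\begin{document}

\begin{abstract}
\'Ulfarsson recently proved that the permutations avoiding
$12\cdots d\oplus231$ can be counted, for all lengths up to $N$, with
$O_d(N^{3d+2})$ arithmetic operations and $O_d(N^{2d+1})$ stored integers.
His proof builds a stack recurrence with exponentially many states and then
compresses it.  We give a short proof that uses no stack.  We define a class
of partial permutations that split into two independent pieces at the
largest letter, as $231$-avoiders do.  The resulting recurrence has
polynomial size from the outset.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{occurrence} of a pattern $\tau$ in a permutation $\pi$ of
$[n]=\{1,\ldots,n\}$ is a subsequence of $\pi$ whose letters compare with one
another as those of $\tau$ do.  For instance, $1,2,6,8,3$ is an occurrence of
$12453$ in $45712683$.  A permutation with no occurrence \emph{avoids}
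$\tau$, and $\Av_n(\tau)$ denotes the set of such permutations of $[n]$.  We
let $\N$ be the set of nonnegative integers.

Following Wilf~\cite{Wilf}, one asks for an algorithm that finds
$\lvert\Av_n(\tau)\rvert$ in time polynomial in $n$.  This paper concerns the
patterns
\[
 \beta_d=12\cdots d\oplus231=12\cdots d\,(d+2)(d+3)(d+1),\qquad d\geq1.
\]
B\'ona~\cite{Bona} found the generating function for $\beta_1=1342$, and
Bloom and Elizalde~\cite{BE} derived it again from rook placements.  For
$\beta_2=12453$, Biers-Ariel~\cite{BA} reached $n=38$ with a recurrence that
has exponentially many states.

The closest earlier work is that of \'Ulfarsson~\cite{U}, who gave a
polynomial-time algorithm for every $d$.  He encodes the restrictions created
by a prefix as a stack of intervals of unread values, and proves the encoding
correct by characterizing the gaps between the intervals.  This extends
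Biers-Ariel's recurrence to all $d$.  He then regards the recurrence as a
pushdown system, factors its paths through transfer kernels, and derives
recurrences for the kernels.  The outcome is the following theorem, which we
prove anew.  Constants in $O_d(\cdot)$ may depend on $d$, and $M(b)$ denotes
the bit cost of a product of two $b$-bit integers.

\begin{theorem}[{\'Ulfarsson~\cite[Theorem~1.1]{U}}]\label{thm:main}
Fix $d\geq1$.  There is an algorithm that, given $N\geq1$, computes
$\lvert\Av_n(\beta_d)\rvert$ for all $0\leq n\leq N$ with $O_d(N^{3d+2})$
arithmetic operations on integers and $O_d(N^{2d+1})$ stored integers.  Every
integer it forms has $O_d(N\log N)$ bits.  Hence it takes
$O_d(N^{3d+2}M(N\log N))$ bit operations and $O_d(N^{2d+2}\log N)$ bits of
storage.
\end{theorem}

A stack is needed in \cite{U} because an arbitrary prefix may leave many
restrictions pending.  We cut a word only where none can be pending, in
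particular just before its largest letter.  What is new is the class of
\emph{settled} words (Definition~\ref{def:settled}), which is closed under
this cut (Lemma~\ref{lem:cut}), and the recurrence that follows
(Proposition~\ref{prop:rec}).  They replace the stack, its correctness proof,
the exponential recurrence and the factorization.

The other ingredients are known, and we prove them in the form we need.  The
cut is modelled on the classical decomposition of a $231$-avoider at its
maximum, familiar from stack sorting~\cite[Section~2.2.1]{Knuth}.  Our
heights come from patience sorting~\cite{AD}, and grouping the unread letters
by height gives the bands used in \cite{BA,U}.  Lemma~\ref{lem:debt} is a
form of the trigger lemma \cite[Lemma~2.1]{U}, and
Lemma~\ref{lem:translation} is the analogue for our tables of the symmetry in
\cite[Lemma~7.2]{U}.

In Section~\ref{sec:words} we express avoidance in terms of settled words.
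In Section~\ref{sec:rec} we count these words, and in Section~\ref{sec:alg}
we deduce Theorem~\ref{thm:main}.  Section~\ref{sec:sharp}, which is not
needed for the theorem, recovers the smaller exponents of
\cite[Section~7]{U} from the same recurrence.

\section{Heights, debts, and settled words}\label{sec:words}

In this section we define the words to be counted.  The integer $d\geq1$ is
fixed from now on.

An \emph{alphabet} is a finite totally ordered set of letters, each with a
\emph{height} in $\{0,\ldots,d\}$, such that the height is a weakly
increasing function of the letter.  A letter of height $d$ is \emph{high}.
To \emph{read} a letter $x$ is to remove it and, if $x$ is not high, to add
one to the height of every larger letter that has the same height as $x$.
The result is again an alphabet.  Heights never decrease, so a high letter
stays high until it is read.

A \emph{word} on an alphabet is a sequence of distinct letters, which need
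not use all of them.  We read it from left to right, and we say that it
\emph{leaves} the alphabet of its unread letters, with their final heights.
Only letters that are read act on heights.  Thus a letter that does not occur
in the word can be deleted from the alphabet without changing the height of
any other letter at any time.

\begin{definition}[Settled and full words]\label{def:settled}
Let $w$ be a word on an alphabet $X$.  A letter $x$ of $w$ \emph{owes} a
letter $y$ of $X$ if $y<x$ and $y$ is unread and high when $x$ is read.  This
debt is \emph{paid} if $y$ occurs in $w$ and no letter positioned between $x$
and $y$ is larger than $x$.  The word is \emph{settled} if all debts of its
letters are paid.  It is \emph{full} if it contains every letter that is high
in $X$, that is, high before any letter is read.
\end{definition}

\begin{lemma}[Debt lemma]\label{lem:debt}
Give every letter of $[n]$ height $0$.  A permutation of $[n]$ is settled if
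and only if it avoids $\beta_d$.
\end{lemma}

\begin{proof}
For an unread letter $y$, let $L(y)$ be the greatest length of an increasing
subsequence of the prefix read so far whose letters are all smaller than $y$.
Reading $x$ keeps $L(y)$ if $y<x$, and replaces it by
$\max\{L(y),L(x)+1\}$ if $y>x$.  Since $L$ is weakly increasing, $L(y)$
changes exactly when $y>x$ and $L(y)=L(x)$, and then it grows by one.  By
induction, the height of $y$ is $\min\{d,L(y)\}$ at all times.

A permutation contains every letter.  It therefore has an unpaid debt if and
only if it has letters $x,z,y$, in this order, such that $y<x<z$ and $y$ is
high when $x$ is read.  The last condition says that some increasing
subsequence of length $d$ lies to the left of $x$ and below $y$.  Such a
subsequence followed by $x,z,y$ is precisely an occurrence of $\beta_d$.
\end{proof}

\begin{example}[Two debts]
Let $d=2$ and read $45712638$, starting with all heights $0$.  After $4,5$
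the high letters are $6,7,8$, so $7$ owes $6$.  Reading $1,2$ makes $3$ high,
so $6$ owes $3$.  There are no other debts, and both are paid.  The prefix
$457126$ is not settled, since it omits $3$.  Neither is $45712683$, in which
$8$ comes between $6$ and $3$.
\end{example}

\section{The largest-letter recurrence}\label{sec:rec}

In this section we cut a settled word at the largest letter of its alphabet
and count the pieces.

\begin{lemma}[Largest-letter lemma]\label{lem:cut}
Suppose that the largest letter $m$ of an alphabet $X$ is high, and put
$X'=X\setminus\{m\}$.  Let $u$ be a word on $X'$, let $Y$ be the alphabet
that it leaves of $X'$, and let $v$ be a word on $Y$.
\begin{enumerate}
\item[(a)] On $X$, the word $u$ leaves $Y$ together with the high letter $m$,
  and $um$ leaves $Y$.  The word $u$ is settled on $X$ if and only if it is
  settled on $X'$.
\item[(b)] The word $umv$ is settled on $X$ if and only if $u$ is settled on
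  $X'$ and $v$ is settled and full on $Y$.  In that case $umv$ is full on
  $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The letter $m$ stays high, so reading it changes no height.  No letter
owes $m$, because $m$ is the largest.

(b) We sort the debts by the letter that owes.  Since $m$ is larger than
every letter of $u$, a debt of a letter of $u$ is paid in $umv$ exactly when
it is paid in $u$.  The letter $m$ owes the high letters of $Y$, and no
letter is larger than $m$, so its debts are all paid exactly when $v$ is full
on $Y$.  The debts of the letters of $v$ are all paid exactly when $v$ is
settled on $Y$.  Finally, a high letter of $X'$ that is not in $u$ is high in
$Y$, so it lies in $v$ when $v$ is full.
\end{proof}

The \emph{profile} of an alphabet is the vector
$\bp=(p_0,\ldots,p_d)\in\N^{d+1}$ in which $p_i$ counts the letters of height
$i$, and its \emph{size} is $|\bp|=p_0+\cdots+p_d$.  As heights are weakly
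increasing, the profile determines the alphabet up to the names of its
letters.  On an alphabet of profile $\bp$, put
\begin{align*}
 A(\bp,\bq)&=\#\{\text{settled words that leave an alphabet of profile }\bq\},\\
 B(\bp,\bq)&=\#\{\text{settled full words that leave an alphabet of profile }\bq\}.
\end{align*}
Both numbers vanish when $|\bq|>|\bp|$, and we define them to be zero when an
argument has a negative coordinate.  Let $\be_0,\ldots,\be_d$ be the unit
vectors.  By Lemma~\ref{lem:debt},
\begin{equation}\label{eq:answer}
 \lvert\Av_n(\beta_d)\rvert=A(n\be_0,\mathbf0).
\end{equation}

\begin{proposition}[Largest-letter recurrence]\label{prop:rec}
Let $\bp,\bq\in\N^{d+1}$.  If $p_d=0$, then
\begin{equation}\label{eq:low}
 A(\bp,\bq)=B(\bp,\bq)=\one_{\bp=\bq}
 +\sum_{i=0}^{d-1}\sum_{j=0}^{p_i-1}A\bigl(\bp-(j+1)\be_i+j\be_{i+1},\bq\bigr).
\end{equation}
If $p_d>0$, then
\begin{align}
 B(\bp,\bq)&=\sum_{|\br|<|\bp|}A(\bp-\be_d,\br)\,B(\br,\bq),\label{eq:B}\\
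 A(\bp,\bq)&=A(\bp-\be_d,\bq-\be_d)+B(\bp,\bq).\label{eq:A}
\end{align}
\end{proposition}

\begin{proof}
Let $p_d=0$.  Then every word is full, and the empty word contributes
$\one_{\bp=\bq}$.  The first letter $x$ of a nonempty word owes nothing, so
the word is settled exactly when the rest of it is settled on the alphabet
that $x$ leaves.  If $x$ has height $i$ and there are $j$ larger letters of
that height, this alphabet has profile $\bp-(j+1)\be_i+j\be_{i+1}$.  Summing
over $x$ gives \eqref{eq:low}.

Let $p_d>0$, so that the largest letter $m$ is high.  The settled words that
omit $m$ are not full, and by Lemma~\ref{lem:cut}(a) they contribute
$A(\bp-\be_d,\bq-\be_d)$.  By Lemma~\ref{lem:cut}(b), the settled words that
contain $m$ are full, and they are counted by the sum in \eqref{eq:B}, where
$\br$ is the profile of $Y$.
\end{proof}

\begin{example}[Counting $\Av_5(1342)$]
For $d=1$, write $A_{ij}=\sum_{k,l}A((i,j),(k,l))s^kt^l$, and define $B_{ij}$
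likewise.  Then $A_{i0}=B_{i0}=s^i+\sum_{j<i}A_{i-1-j,j}$.  For $j>0$ we
obtain $B_{ij}$ from $A_{i,j-1}$ by replacing each monomial $s^kt^l$ with
$B_{kl}$, and $A_{ij}=tA_{i,j-1}+B_{ij}$.  Starting from $A_{00}=B_{00}=1$,
we find the following.
\begin{center}
\small
\begin{tabular}{@{}cll@{}}
\toprule
$ij$ & $B_{ij}$ & $A_{ij}$\\
\midrule
$01$ & $1$ & $1+t$\\
$10$ & $A_{10}$ & $1+s$\\
$02$ & $2$ & $2+t+t^2$\\
$11$ & $2+s$ & $2+s+t+st$\\
$20$ & $A_{20}$ & $2+s+t+s^2$\\
$03$ & $5$ & $5+2t+t^2+t^3$\\
$12$ & $6+2s$ & $6+2s+2t+st+t^2+st^2$\\
$21$ & $6+2s+t+s^2$ & $6+2s+3t+s^2+st+t^2+s^2t$\\
$30$ & $A_{30}$ & $6+2s+3t+s^2+st+t^2+s^3$\\
\bottomrule
\end{tabular}
\end{center}
One more round gives the constant terms $14,20,23,23,23$ of
$A_{04},A_{13},A_{22},A_{31},A_{40}$.  Their sum is the constant term of
$A_{50}$, so $\lvert\Av_5(1342)\rvert=103$.
\end{example}

\section{The algorithm and its complexity}\label{sec:alg}

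In this section we evaluate the recurrence.  The next lemma shows that only
the entries with $q_0=0$ have to be computed.

\begin{lemma}[Translation]\label{lem:translation}
For $F\in\{A,B\}$ and all $\bp,\bq\in\N^{d+1}$,
\begin{equation}\label{eq:translation}
 F(\bp,\bq+\be_0)=F(\bp-\be_0,\bq).
\end{equation}
Consequently $F(\bp,\bq)=F(\bp-q_0\be_0,\bq-q_0\be_0)$.
\end{lemma}

\begin{proof}
If $p_0=0$, both sides of \eqref{eq:translation} vanish.  Otherwise the least
letter has height $0$.  Reading it would leave no letter of height $0$, so
every word counted on the left omits it.  While unread it keeps height $0$,
so it is never high and has no bearing on whether a word is settled or full.
Deleting it from the alphabet is therefore a bijection onto the words counted
on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute and store $B(\bp,\bq)$ and then $A(\bp,\bq)$, for all
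$|\bq|\leq|\bp|\leq N$ with $q_0=0$, in order of increasing $|\bp|$, using
Proposition~\ref{prop:rec}.  Apart from $B(\bp,\bq)$ in \eqref{eq:A}, every
entry on the right-hand sides has a first argument of size less than $|\bp|$.
By Lemma~\ref{lem:translation}, it is zero or equal to an entry already
stored.  We return the values \eqref{eq:answer}.

There are $O_d(N^{d+1})$ choices of $\bp$ and $O_d(N^d)$ choices of $\bq$, so
we store $O_d(N^{2d+1})$ integers.  Each is a sum of $O_d(N^{d+1})$ terms,
with at most one multiplication per term, which makes $O_d(N^{3d+2})$
operations in all.

An entry counts words on at most $N$ letters, so it is at most $(N+1)^N$.
All terms are nonnegative, so every product and partial sum is at most the
entry being computed.  All these integers thus have $O(N\log N)$ bits, and
the bounds on bit operations and bit storage follow.
\end{proof}

\section{The sharpened bounds}\label{sec:sharp}

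In \cite[Section~7]{U} both exponents of Theorem~\ref{thm:main} are lowered
by one.  In this section we obtain the same improvement by regrouping the
sums of Proposition~\ref{prop:rec}, with no further combinatorial argument.

\begin{corollary}[Sharpened bounds]
The numbers in Theorem~\ref{thm:main} can be computed with $O_d(N^{3d+1})$
operations and $O_d(N^{2d})$ stored integers, all of $O_d(N\log N)$ bits.
For $12453$ these bounds are $O(N^7)$ and $O(N^4)$.
\end{corollary}

\begin{proof}
Let $\bs$ and $\bt$ range over the profiles with last coordinate $0$.  Define
two tables by $K(\bs,\bt)=\one_{\bs=\bt}$ and, for $p_d>0$ and $k\geq0$,
\begin{equation}\label{eq:KE}
 K(\bp,\bt)=\sum_{\br}A(\bp-\be_d,\br)K(\br,\bt),\qquad
 E(\bs+k\be_d,\bt)=\sum_{\br}A(\bs,\br)K(\br+k\be_d,\bt).
\end{equation}
By induction on the size of the first argument, $K$ and $E$ inherit
\eqref{eq:translation} from $A$, and they vanish when the second argument has
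greater size than the first.  The same induction, applied to \eqref{eq:B},
gives
\begin{equation}\label{eq:BK}
 B(\bp,\bq)=\sum_{\bt}K(\bp,\bt)A(\bt,\bq)\qquad\text{for all }\bp,\bq.
\end{equation}
Iterating \eqref{eq:A} gives
$A(\bp,\br)=\sum_{k=0}^{p_d}B(\bp-k\be_d,\br-k\be_d)$.  Substituting this and
\eqref{eq:BK} into the definition of $K$, we get, for $p_d>0$,
\begin{equation}\label{eq:K}
 K(\bp,\bt)=\sum_{k=0}^{p_d-1}\sum_{\bs}
 K\bigl(\bp-(k+1)\be_d,\bs\bigr)\,E(\bs+k\be_d,\bt).
\end{equation}

As before, we compute only entries with $t_0=0$ or $q_0=0$.  In round
$n=0,\ldots,N$ we treat the first arguments of size $n$.  We compute $K$ by
its initial values and \eqref{eq:K}, then $A$ for $p_d=0$ by \eqref{eq:low},
then $A$ for $p_d>0$ by \eqref{eq:A} and \eqref{eq:BK}, and last $E$ by
\eqref{eq:KE}.  The tables $K$ and $E$ have $O_d(N^{2d})$ entries, each
costing $O_d(N^{d+1})$ operations.  The table $A$ has $O_d(N^{2d+1})$
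entries, each costing $O_d(N^d)$ operations.

The entries of $A$ with $p_d>0$ are used only in \eqref{eq:low} and
\eqref{eq:A}, without translation and in the next round, after which we
discard them.  Two rounds contain $O_d(N^{2d})$ entries of $A$, and the
entries with $p_d=0$ also number $O_d(N^{2d})$.  Finally, $A(\bt,\bt)=1$ and
\eqref{eq:BK} give $0\leq K(\bp,\bt)\leq B(\bp,\bt)$.  Together with
\eqref{eq:KE}, this bounds all bit lengths by $O_d(N\log N)$.
\end{proof}

\section*{Statement on the use of AI}
This paper was written by an AI assistant.  The examples were worked out
without running a program, and the proofs have not been machine-checked.

\begin{thebibliography}{9}

\bibitem{AD}
D.~Aldous and P.~Diaconis, \emph{Longest increasing subsequences: from
patience sorting to the Baik--Deift--Johansson theorem}, Bull. Amer. Math.
Soc. (N.S.) \textbf{36} (1999), 413--432.

\bibitem{BA}
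Y.~Biers-Ariel, program accompanying sequence A116485, The On-Line
Encyclopedia of Integer Sequences, 2019, \url{https://oeis.org/A116485};
described in \cite[Sections~1 and~4]{U}.

\bibitem{BE}
J.~Bloom and S.~Elizalde, \emph{Pattern avoidance in matchings and
partitions}, Electron. J. Combin. \textbf{20} (2013), no.~2, Paper~5.

\bibitem{Bona}
M.~B\'ona, \emph{Exact enumeration of $1342$-avoiding permutations: a close
link with labeled trees and planar maps}, J. Combin. Theory Ser.~A
\textbf{80} (1997), 257--272.

\bibitem{Knuth}
D.~E. Knuth, \emph{The art of computer programming, Vol.~1: Fundamental
algorithms}, Addison-Wesley, 1968.

\bibitem{U}
H.~A.~S. \'Ulfarsson, \emph{Protected tails and polynomial-time enumeration
of permutations avoiding a direct sum of an increasing pattern and $231$},
arXiv:2609.15642, 2026.

\bibitem{Wilf}
H.~S. Wilf, \emph{What is an answer?}, Amer. Math. Monthly \textbf{89}
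(1982), 289--292.

\end{thebibliography}

\end{document}
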